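\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\setlist[enumerate]{label=\textnormal{(\roman*).}}

\begin{document}

\title[Mean-field limits with nonlinear velocity alignment]{A Short Proof of the Mean-Field Limits for Flocking Models with Nonlinear Velocity Alignment}
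\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen, Shvydkoy and Tan obtained long-time stability, the mean-field limit and quantitative propagation of chaos for the Cucker--Smale system with velocity coupling $|v|^{p-2}v$, together with a stochastic counterpart. We give a short, self-contained proof. The deterministic results all follow from one $L^2$ comparison of two flows, closed by a weighted Gr\"onwall inequality that is the same for every $p$. In the stochastic case the same kind of weight improves the rate from $N^{-e^{-Ct}}$ to $N^{-1}e^{Ct\sqrt{1+\log N}}$.

One clause of the original statements, a chaos bound that is uniform in time for $2<p<3$, is false. We disprove it, and prove it once the drift of the center of mass is removed.
\end{abstract}
\maketitle

\section{Introduction}

Flocks, schools and swarms settle on a common direction of motion without a leader. Explaining this from simple interaction rules has produced a large mathematical literature, surveyed in \cite{MT,Sbook,VZ}. The most studied rule is that of Cucker and Smale \cite{CS}: each agent relaxes its velocity toward those of the others, at a rate that decreases with distance.

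When the number $N$ of agents is large, one wants to replace the system by a kinetic equation, and to know for how long the replacement is accurate. The standard tools are Dobrushin's stability estimate \cite{Dob} and the coupling method described by Sznitman \cite{Szn}. For linear alignment, the kinetic equation was introduced by Ha and Tadmor \cite{HT} and justified by Ha and Liu \cite{HL}; see also \cite{CCR}. Rates for propagation of chaos were given by Natalini and Paul \cite{NP}, and their dependence on time was studied by Nguyen and Shvydkoy \cite{NS} and by Gerber and Vaes \cite{GV}.
\medskip

This paper concerns the nonlinear model of Ha, Ha and Kim \cite{HHK},
\begin{equation}\label{NVA}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(x_j-x_i)A(v_j-v_i),\qquad A(v)=|v|^{p-2}v,\quad p\ge2,
\end{equation}
with $x_i,v_i\in\R^d$. The communication protocol $\phi\ge0$ is a bounded, Lipschitz, non-increasing function of the distance. It is called \emph{fat-tailed} if
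\begin{equation}\label{fat}
\phi(r)\ge\lambda r^{-\alpha}\quad\text{for }r>r_0,\qquad\text{with }\lambda>0,\ \alpha\in[0,1).
\end{equation}
For points $z=(x,v)$ and $z_*=(x_*,v_*)$ put $K(z,z_*)=\phi(x_*-x)A(v_*-v)$. The kinetic equation associated with \eqref{NVA} is
\begin{equation}\label{VE}
\partial_t\mu+v\cdot\nabla_x\mu+\nabla_v\cdot(\mu F(\mu))=0,\qquad F(\mu)(z)=\int K(z,z_*)\dd\mu(z_*).
\end{equation}

The rates of alignment under \eqref{fat} were found by Black and Tan \cite{BT}. Building on them, Nguyen, Shvydkoy and Tan \cite{NST} obtained stability and chaos estimates that grow sub-exponentially in time, with different rates for $p<3$, $p=3$ and $p>3$. More recently, Carrillo, Choi and Tadmor \cite{CCT} proved a finite-time mean-field limit for $p\ge2$ and a uniform-in-time one for $p=2$. We know of no other treatment of the long-time estimates of \cite{NST}.

The paper \cite{NST} also considers the stochastic system on $\T^d\times\R^d$
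\begin{equation}\label{SNVA}
\mathrm{d}x_i=v_i\dd t,\qquad \mathrm{d}v_i=\frac1N\sum_{j=1}^NK(z_i,z_j)\dd t+\sqrt{2h(s_i)}\dd W_i,\qquad s_i=\frac1N\sum_{j=1}^N\phi(x_j-x_i).
\end{equation}
Here the $W_i$ are independent Brownian motions, and $h$ is Lipschitz and positive on $(0,\infty)$. For linear alignment, constant noise was treated by Bolley, Ca\~nizo and Carrillo \cite{BCC}, and strength-dependent noise by Shvydkoy \cite{Senv}. The limit of \eqref{SNVA} is
\begin{equation}\label{FPE}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(fF(f))=h(\phi*\rho)\Delta_vf,\qquad \rho=\int f\dd v.
\end{equation}
\medskip

Our purpose is to give a short proof of the four main theorems of \cite{NST}, with the correction described in Remark~\ref{rem:compare}. No result of \cite{NST} or \cite{BT} is assumed. There are three simplifications.

First, stability and chaos are the same estimate. We compare two flows in $L^2$, where the nonlinear coupling has a good sign, and find that their distance is driven by a single consistency error. Bounding that error by a transport cost gives Wasserstein-1 stability, and bounding it by a variance gives propagation of chaos. This also avoids a maximum principle used in \cite{NST} that is not justified for $d\ge2$; see Remark~\ref{rem:max}.

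Second, one weight serves all regimes. If $\kappa^2$ bounds the Lipschitz constant of the force in $x$, we measure errors by $\kappa|\delta x|+|\delta v|$. They then grow at most like $\exp\int_0^t\kappa$, and the three regimes appear only when integrals are evaluated at the end. This replaces the four Lyapunov functionals of \cite[Section 6]{NST}. In the stochastic case a constant weight replaces the Osgood-type argument and gives a better rate.

Third, we follow the radius of the velocity support about its mean instead of its diameter. Its decay comes directly from Jensen's inequality, with no need for a sharp coercivity inequality for $A$.

The ingredients have a history. Splitting the error by means of a frozen flow is classical \cite{Dob,CCR}. The symmetrization in $L^2$ is used for propagation of chaos in \cite{NS,NST}, the sampling estimate is standard \cite{Szn,NP}, and the velocity truncation is that of \cite{BCC}. Weighting positions against velocities is an idea we take from Lazarovici and Pickl \cite{LP} and Iacobelli \cite{Iac}; the functionals in \cite{NS,NST} are weighted sums as well. The contribution here is to combine these into one argument.
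\medskip

Section~\ref{sec:prelim} contains the preliminaries and the statements. Section~\ref{sec:MFL} proves the flocking estimates, stability and the mean-field limit. Sections~\ref{sec:chaos} and~\ref{sec:stoch} treat propagation of chaos without and with noise. The three auxiliary lemmas are proved in Section~\ref{sec:aux}.

\subsection*{Notations}
We fix $L\ge1$ with $\phi\le L$ and $\Lip(\phi)\le L$. Positive constants are denoted by $c,C$, and $a\lesssim b$ means $a\le Cb$. In the deterministic results they depend only on $p$, $\phi$ and the diameter of the compact set $\Omega$ containing the initial supports. A star on a function means evaluation at the starred variable. We set
\[
\ell(t)=\log(e+t),\qquad \theta=\frac1{1-\alpha},\qquad \gamma=\frac{(1+\alpha)(p-3)}{2(p-\alpha-2)}.
\]

\section{Preliminaries and Statement of Main Results}\label{sec:prelim}

\subsection{Wasserstein distance}
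For $q\ge1$, the distance $\cW_q(\mu,\nu)$ is the infimum of $(\E|\zeta-\bar\zeta|^q)^{1/q}$ over random variables $\zeta,\bar\zeta$ with laws $\mu,\nu$. Suppose that $\mu,\nu$ are supported in $\Omega$ and that $\Psi$ is a vector-valued Lipschitz map on $\Omega$. Evaluating $\Psi$ on an optimal pair gives
\begin{equation}\label{W1}
\Big|\int\Psi\dd(\nu-\mu)\Big|\le\cW_1(\Psi\sharp\mu,\Psi\sharp\nu)\le\Lip(\Psi)\,\cW_1(\mu,\nu).
\end{equation}

\subsection{Flocking and alignment with fat-tailed communication protocol}

\begin{definition}
A \emph{solution} of \eqref{VE} on $[0,T)$ is a weakly continuous curve of probability measures $\mu_t$ that satisfies \eqref{VE} in the sense of distributions, and for which the moment $\int|v|^{p-1}\dd\mu_t$ entering the force is locally integrable on $[0,T)$.
\end{definition}

Let $Z_t=(X_t,V_t)$ be the flow of the field $(v,F(\mu_t))$. It does not blow up, since the monotonicity of $A$ gives $v\cdot A(v_*-v)\le v\cdot A(v_*)$, and hence $\frac{\mathrm d}{\mathrm dt}|V_t|\le L\int|v_*|^{p-1}\dd\mu_t$. The field is integrable against $\mathrm{d}\mu_t\dd t$, and its supremum and Lipschitz constant on each compact set are integrable in time. Under these conditions a solution of the continuity equation is transported by the flow \cite[Proposition 8.1.8]{AGS}. Thus
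\begin{equation}\label{char}
\mu_t=Z_t\sharp\mu_0,\qquad \dot X=V,\qquad \dot V=\int K(Z,Z_*)\dd\mu_0(z_*).
\end{equation}
Given a compact set $\Omega\supseteq\supp\mu_0$, put $u=\int v\dd\mu_0$ and
\[
\cV(t)=2\max_{z\in\Omega}|V_t(z)-u|,\qquad \cD(t)=1+\diam\Omega+\int_0^t\cV\dd s.
\]
These bound the velocity and position diameters of $Z_t(\Omega)$. The weight and its primitive are
\begin{equation}\label{kappa}
\kappa(t)=\big(2L\,\cV(t)^{p-1}\big)^{1/2},\qquad \Lambda(t)=\int_0^t\kappa\dd s.
\end{equation}
The rates for $\cD$ and $\cV$ below are those of \cite{BT}. We prove them in Section~\ref{sec:flock}.

\begin{theorem}[Flocking and alignment]\label{thm:flock}
The function $\cV$ is non-increasing and $\cV\le2\diam\Omega$. In particular $\kappa\le C$ and $\Lambda\le Ct$. If $\phi$ is fat-tailed, then:
\begin{enumerate}
\item for $2<p<3$, \ $\cD\lesssim1$, \ $\cV\lesssim(1+t)^{-\frac1{p-2}}$ \ and \ $\Lambda\lesssim1$;
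\item for $p>3$, \ $\cD\lesssim(1+t)^{\frac{p-3}{p-\alpha-2}}$, \ $\cV\lesssim(1+t)^{-\frac{1-\alpha}{p-\alpha-2}}$ \ and \ $\Lambda\lesssim(1+t)^\gamma$;
\item for $p=3$, \ $\cD\lesssim\ell(t)^\theta$, \ $\cV\lesssim(1+t)^{-1}\ell(t)^{\theta-1}$ \ and \ $\Lambda\lesssim\ell(t)^\theta$.
\end{enumerate}
\end{theorem}

\subsection{Key auxiliary lemmas}
The first lemma says that, in a difference of two forces, only the variation of $\phi$ can increase the error.

\begin{lemma}[Monotonicity]\label{lem:mono}
\leavevmode
\begin{enumerate}
\item For all $z,\bar z,z_*$,
\[
(v-\bar v)\cdot\big(K(z,z_*)-K(\bar z,z_*)\big)\le L|v_*-\bar v|^{p-1}|x-\bar x|\,|v-\bar v|.
\]
\item Let $Z=(X,V)$ and $\bar Z=(\bar X,\bar V)$ be bounded measurable maps on a space with probability measure $m$, and let $\eta=V-\bar V$. With integrals taken against $m\otimes m$,
\[
\iint\eta\cdot\big(K(Z,Z_*)-K(\bar Z,\bar Z_*)\big)\le\iint|\eta|\,\big|\phi(X_*-X)-\phi(\bar X_*-\bar X)\big|\,|\bar V_*-\bar V|^{p-1}.
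\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Weighted Gr\"onwall inequality]\label{lem:gron}
Let $\kappa,g\ge0$ be continuous, with $\kappa$ non-increasing, and let $\Lambda(t)=\int_0^t\kappa$. Let $\xi,\eta$ be $C^1$ curves in a Hilbert space with
\[
\dot\xi=\eta,\qquad\langle\eta,\dot\eta\rangle\le\|\eta\|\big(\kappa^2\|\xi\|+g\big).
\]
Put $B(t)=e^{\Lambda(t)}\big(\kappa(0)\|\xi(0)\|+\|\eta(0)\|+\int_0^tg\big)$. Then
\[
\kappa\|\xi\|+\|\eta\|\le B,\qquad \|\xi\|+\|\eta\|\le\|\xi(0)\|+(1+t)B.
\]
\end{lemma}

\begin{lemma}[Sampling error]\label{lem:samp}
Let $\zeta_1,\zeta_2,\dots$ be independent with law $m$, and suppose that $\E|G(\zeta_1,\zeta_j)|^2\le a^2$ for $j=1,2$. Then, for $i\le N$,
\[
\E\Big|\frac1N\sum_{j=1}^NG(\zeta_i,\zeta_j)-\int G(\zeta_i,\cdot)\dd m\Big|^2\le\frac{9a^2}N.
\]
\end{lemma}

\subsection{Statement of main results}

\begin{theorem}[Stability]\label{thm:stab}
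Let $\mu,\nu$ be solutions of \eqref{VE} on $[0,T)$ whose initial supports lie in a compact set $\Omega$. Then
\[
\cW_1(\mu_t,\nu_t)\le Ce^{Ct}\,\cW_1(\mu_0,\nu_0),\qquad 0\le t<T.
\]
If $\phi$ is fat-tailed, the factor $Ce^{Ct}$ can be replaced by
\begin{enumerate}
\item $C(1+t)\,\ell(t)$ for $2<p<3$;
\item $Ce^{C(1+t)^\gamma}$ for $p>3$;
\item $Ce^{C\ell(t)^\theta}$ for $p=3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mean-field limit]\label{thm:MFL}
Every compactly supported probability measure $\mu_0$ is the initial value of a unique solution $\mu$ of \eqref{VE}, and this solution is global. Let $\mu^N$ be empirical measures of solutions of \eqref{NVA} such that the $\mu_0^N$ have supports in a fixed compact set and converge weakly to $\mu_0$. Then $\cW_1(\mu^N_t,\mu_t)\to0$, locally uniformly in $t$.
\end{theorem}

Next, let the initial states of the agents be independent with common law $f_0$. For $k\le N$, let $f_t^{(k)}$ be the joint law of the first $k$ agents at time $t$. For \eqref{NVA} this is the $k$-th marginal of the solution of the Liouville equation with datum $f_0^{\otimes N}$.

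\begin{theorem}[Propagation of chaos]\label{thm:chaos}
Let $\phi$ be fat-tailed, let $\Omega=\supp f_0$ be compact, and let $f$ solve \eqref{VE} with datum $f_0$. For all $k\le N$ and $t\ge0$, the distance $\cW_2(f_t^{(k)},f_t^{\otimes k})$ is at most
\begin{enumerate}
\item $C\sqrt{k/N}\;t$ for $2<p<3$;
\item $C\sqrt{k/N}\;e^{C(1+t)^\gamma}$ for $p>3$;
\item $C\sqrt{k/N}\;e^{C\ell(t)^\theta}$ for $p=3$.
\end{enumerate}
\end{theorem}

The linear growth in (i) is sharp, because the sampled flock travels with the wrong mean velocity. For $p=2$ the need to remove this drift is pointed out in \cite{GV}. Let $u$ and $\sigma^2$ be the mean and variance of $v$ under $f_0$, and let $u_N=\frac1N\sum_iv_i(0)$.

\begin{proposition}[Drift of the center of mass]\label{prop:drift}
In case \textnormal{(i)} of Theorem~\ref{thm:chaos},
\begin{equation}\label{lower}
\cW_2(f_t^{(k)},f_t^{\otimes k})\ge\sqrt k\,\Big(\frac{\sigma t}{\sqrt N}-C\Big).
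\end{equation}
On the other hand, the joint law $\tilde f_t^{(k)}$ of $\big(x_i(t)-t(u_N-u),\,v_i(t)\big)_{i\le k}$ satisfies
\begin{equation}\label{recentered}
\cW_2(\tilde f_t^{(k)},f_t^{\otimes k})\le C\sqrt k\,\min\Big\{1,\frac t{\sqrt N}\Big\}.
\end{equation}
\end{proposition}

\begin{theorem}[Stochastic mean-field limit]\label{thm:stoch}
Let $f$ be a weakly continuous probability solution of \eqref{FPE} on $[0,T]$. Suppose that, for some positive $\underline\rho$, $c_0$, $M$ and all $t\le T$,
\begin{equation}\label{hyp}
\phi*\rho_t\ge\underline\rho\ \text{ on }\T^d,\qquad\int e^{c_0|v|^{p-1}}\dd f_t\le M.
\end{equation}
Let $z_i=(x_i,v_i)$ solve \eqref{SNVA} with initial law $f_0^{\otimes N}$. Then, for $t\le T$, $k\le N$ and every Lipschitz function $\varphi$,
\[
\E\Big|\frac1N\sum_{i=1}^N\varphi(z_i(t))-\int\varphi\dd f_t\Big|^2\le C\Lip(\varphi)^2\,\varepsilon_N(t),\qquad \cW_2^2(f_t^{(k)},f_t^{\otimes k})\le Ck\,\varepsilon_N(t),
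\]
where
\[
\varepsilon_N(t)=N^{-1}e^{Ct\sqrt{1+\log N}}\le C_T\,N^{-e^{-t}}.
\]
The constant $C$ depends only on $d,p,\phi,h,\underline\rho,c_0,M$, and $C_T$ also on $T$.
\end{theorem}

\begin{remark}[Comparison with \cite{NST}]\label{rem:compare}
The four theorems above correspond to Theorems 2.6--2.9 of \cite{NST}. We read two expressions there in their evidently intended sense. The factor $\log\langle t\rangle$, which vanishes at $t=0$, is read as $\ell(t)$. The lower bound on $\phi*\rho$, printed with a supremum over $t$, is read as holding for all $t$, which is how it is used there. It is automatic if $\phi>0$ on $\T^d$.

With these readings our bounds imply all those of \cite{NST}, with one exception. For $2<p<3$ it is asserted there that \eqref{recentered} holds for $f^{(k)}_t$ itself. Theorem~\ref{thm:chaos}(i) proves this for $t\le\sqrt N$. By \eqref{lower} it fails as $t\to\infty$ whenever $f_0$ has a density, since then $\sigma>0$.
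\end{remark}

\section{Mean-Field Limit for the Deterministic Model}\label{sec:MFL}

\subsection{Flocking and alignment estimates}\label{sec:flock}

\begin{proof}[Proof of Theorem~\ref{thm:flock}]
Since $K$ is antisymmetric, $\int V_t\dd\mu_0=u$ for all $t$. By Galilean invariance we may take $u=0$. The radius $R=\cV/2$ is locally Lipschitz, and $R(0)\le\diam\Omega$. Fix $t>0$ at which $R$ is differentiable, and $z\in\Omega$ with $|V_t(z)|=R(t)$. The function $R^2-|V(z)|^2$ has a minimum at $t$, so $RR'=V\cdot\dot V$ there. For $z_*\in\Omega$ we have $|X_*-X|\le\cD$ and
\[
2V\cdot(V_*-V)=|V_*|^2-|V|^2-|V_*-V|^2\le-|V_*-V|^2.
\]
By \eqref{char} and Jensen's inequality,
\[
RR'\le-\tfrac12\phi(\cD)\int|V_*-V|^p\dd\mu_0(z_*)\le-\tfrac12\phi(\cD)R^p.
\]
Hence, for almost every $t$,
\begin{equation}\label{DV}
\cD'=\cV,\qquad\cV'\le-2^{1-p}\phi(\cD)\,\cV^{p-1}.
\end{equation}
This proves the first assertion.

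Now let $p>2$ and assume \eqref{fat}. Since $\cD\ge1$ and $\phi$ is non-increasing, $\phi(\cD)\ge c\cD^{-\alpha}$. If $\cV$ vanishes, it stays zero and $\cD$ stays constant, so we may work where $\cV>0$. There $(\cV^{2-p})'\ge c\cD^{-\alpha}$. As $\cD$ increases and $\cV(0)\le C$, integration gives $\cV^{2-p}\ge c(1+t)\cD^{-\alpha}$, that is,
\begin{equation}\label{VbyD}
\cV\lesssim\Big(\frac{\cD^\alpha}{1+t}\Big)^{\frac1{p-2}}.
\end{equation}
If $p<3$, then \eqref{DV} shows that $\cV^{3-p}+c\cD^{1-\alpha}$ is non-increasing for small $c$, so $\cD\lesssim1$. (This is the Lyapunov argument of \cite{HL,HHK}.) If $p\ge3$, then $\alpha<p-2$, and \eqref{VbyD} with $\cD'=\cV$ gives
\[
\big(\cD^{1-\frac\alpha{p-2}}\big)'\lesssim(1+t)^{-\frac1{p-2}}.
\]
Integrating yields the stated bounds on $\cD$, and \eqref{VbyD} then yields those on $\cV$. In the three cases, $\kappa$ is therefore bounded by a multiple of
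\[
(1+t)^{-\frac{p-1}{2(p-2)}},\qquad(1+t)^{\gamma-1},\qquad(1+t)^{-1}\ell(t)^{\theta-1},
\]
respectively. The first function is integrable because $p<3$. The bounds on $\Lambda$ follow.
\end{proof}

\subsection{Stability}
Let $\mu,\nu$ be as in Theorem~\ref{thm:stab}. From now on $\bar Z$ is the flow of $\mu$, $Z$ is the flow of $\nu$, and $\cV,\kappa,\Lambda$ refer to $\mu$. We write $\|\cdot\|$ for the norm of $L^2(\nu_0)$. The consistency error is
\begin{equation}\label{S}
S_t(z)=\int K\big(\bar Z_t(z),\bar Z_t(z_*)\big)\dd(\nu_0-\mu_0)(z_*).
\end{equation}
Note that it involves only the flow of $\mu$.

\begin{proposition}[Comparison of flows]\label{prop:comp}
For $0\le t<T$,
\begin{equation}\label{comp}
\|Z_t-\bar Z_t\|\le(1+t)\,e^{\Lambda(t)}\int_0^t\|S_s\|\dd s.
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi=X-\bar X$ and $\eta=V-\bar V$. Both vanish at $t=0$. By \eqref{char}, $\dot\xi=\eta$ and
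\[
\dot\eta=\int\big(K(Z,Z_*)-K(\bar Z,\bar Z_*)\big)\dd\nu_0(z_*)+S.
\]
Lemma~\ref{lem:mono}(ii) with $m=\nu_0$ and the Cauchy--Schwarz inequality give
\[
\langle\eta,\dot\eta\rangle\le L\cV^{p-1}\iint|\eta|\big(|\xi|+|\xi_*|\big)+\|\eta\|\,\|S\|\le\|\eta\|\big(\kappa^2\|\xi\|+\|S\|\big).
\]
Now apply Lemma~\ref{lem:gron} in $L^2(\nu_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take $z_1,z_2\in\Omega$, write $\bar Z_j=\bar Z_t(z_j)$, and let $(\xi,\eta)=\bar Z_1-\bar Z_2$. Integrating Lemma~\ref{lem:mono}(i) against $\mu_t$ gives $\eta\cdot\dot\eta\le\kappa^2|\xi||\eta|$. Lemma~\ref{lem:gron} in $\R^d$, with $g=0$, yields
\begin{equation}\label{lip}
\kappa|\xi|+|\eta|\lesssim e^{\Lambda}|z_1-z_2|,\qquad|\bar Z_1-\bar Z_2|\lesssim(1+t)e^{\Lambda}|z_1-z_2|.
\end{equation}
On the ball of radius $\cV$, the map $A$ is bounded by $\cV^{p-1}$ and has Lipschitz constant at most $(p-1)\cV^{p-2}$. So for every $z\in\Omega$,
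\[
\big|K(\bar Z_t(z),\bar Z_1)-K(\bar Z_t(z),\bar Z_2)\big|\lesssim\kappa^2|\xi|+\cV^{p-2}|\eta|\lesssim(\kappa+\cV^{p-2})\,e^\Lambda|z_1-z_2|.
\]
By \eqref{W1} and \eqref{S}, it follows that
\begin{equation}\label{Sbound}
\|S_t\|\lesssim(\kappa+\cV^{p-2})\,e^{\Lambda}\,\cW_1(\mu_0,\nu_0).
\end{equation}
Passing through the measure $\bar Z_t\sharp\nu_0$, we have
\[
\cW_1(\mu_t,\nu_t)\le\cW_1(\bar Z_t\sharp\mu_0,\bar Z_t\sharp\nu_0)+\|\bar Z_t-Z_t\|.
\]
Bound the first term by \eqref{W1} and \eqref{lip}, and the second by \eqref{comp} and \eqref{Sbound}. Since $\Lambda\le e^\Lambda$, we obtain
\begin{equation}\label{master}
\cW_1(\mu_t,\nu_t)\lesssim(1+t)\,e^{3\Lambda(t)}\Big(1+\int_0^t\cV^{p-2}\dd s\Big)\cW_1(\mu_0,\nu_0).
\end{equation}

It remains to insert Theorem~\ref{thm:flock}. For any $\phi$, the factor in \eqref{master} is at most $C(1+t)^2e^{3\Lambda}$. This gives $Ce^{Ct}$. It also gives (ii) and (iii), because $\gamma>0$ and $\theta\ge1$ allow powers of $1+t$ to be absorbed in the exponential. In case (i), $\Lambda$ is bounded and $\cV^{p-2}\lesssim(1+t)^{-1}$, so the factor is at most $C(1+t)\ell(t)$.
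\end{proof}

\begin{remark}\label{rem:max}
In \cite[Section 3.2]{NST} the two flows are compared in $L^\infty$. That argument uses the inequality $\eta\cdot\big(A(w+\eta_*-\eta)-A(w)\big)\le0$ at a point where $|\eta|$ is maximal. For $p>2$ and $d\ge2$ this does not follow from $|\eta_*|\le|\eta|$. Indeed, with $\eta=(1,0)$, $\eta_*=(\cos\epsilon,\sin\epsilon)$ and $w=(1,1)$, the left side equals $(p-2)2^{(p-4)/2}\epsilon+O(\epsilon^2)$. The comparison in $L^2$ needs only the monotonicity of $A$.
\end{remark}

\subsection{Mean-field limit}

\begin{proof}[Proof of Theorem~\ref{thm:MFL}]
Uniqueness follows from Theorem~\ref{thm:stab}. Let $\mu_0^N$ be any sequence as in the statement; such sequences exist, and they converge in $\cW_1$. The empirical measures $\mu^N_t$ solve \eqref{VE}, so by Theorem~\ref{thm:flock} the velocities of the agents remain bounded, uniformly in $N$. Hence the agents exist for all time, and on $[0,T]$ they stay in a closed ball $Q$ independent of $N$.

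By Theorem~\ref{thm:stab}, the sequence $\mu^N$ is Cauchy for the distance $\sup_{t\le T}\cW_1$. It therefore converges to a continuous curve $\mu$ of probability measures on $Q$. Since $K$ is Lipschitz on $Q\times Q$, \eqref{W1} shows that $F(\mu^N_t)\to F(\mu_t)$ uniformly on $[0,T]\times Q$. We can thus pass to the limit in the weak form of \eqref{VE}. As $T$ is arbitrary, the theorem follows.
\end{proof}

\section{Propagation of Chaos for the Deterministic Model}\label{sec:chaos}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Apply Proposition~\ref{prop:comp} with $\mu=f$ and with $\nu$ the empirical measure of the agents. Then $Z_t(z_i(0))=z_i(t)$, while the points $\bar z_i(t)=\bar Z_t(z_i(0))$ are independent with law $f_t$. The functions $\cV,\kappa,\Lambda$ depend only on $f$, so they are not random. The error \eqref{S} becomes
\[
S_t(z_i(0))=\frac1N\sum_{j=1}^NK(\bar z_i,\bar z_j)-\int K(\bar z_i,\cdot)\dd f_t.
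\]
Since $|K(\bar z_i,\bar z_j)|\le L\cV^{p-1}\lesssim\kappa$, Lemma~\ref{lem:samp} gives $(\E\|S_t\|^2)^{1/2}\lesssim\kappa/\sqrt N$. By exchangeability, \eqref{comp} and Minkowski's inequality,
\begin{equation}\label{chaosmaster}
\big(\E|z_1(t)-\bar z_1(t)|^2\big)^{1/2}=\big(\E\|Z_t-\bar Z_t\|^2\big)^{1/2}\lesssim\frac{(1+t)\,\Lambda(t)\,e^{\Lambda(t)}}{\sqrt N}.
\end{equation}
Pairing $(z_i)_{i\le k}$ with $(\bar z_i)_{i\le k}$ bounds $\cW_2(f^{(k)}_t,f_t^{\otimes k})$ by $\sqrt k$ times \eqref{chaosmaster}. In case (i), $\Lambda\lesssim\min\{1,t\}$, so $(1+t)\Lambda e^\Lambda\lesssim t$. Cases (ii) and (iii) follow from Theorem~\ref{thm:flock} as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
After a Galilean transformation and a translation, we may assume that $u=0$ and that $\Omega$ meets $\{x=0\}$. Theorem~\ref{thm:flock}(i) gives $\int_0^\infty\cV\dd t\le C$. Apply this to $f$, and also to the empirical measure, whose mean velocity is $u_N$. We find
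\begin{equation}\label{confined}
|\bar x_i(t)|+|\bar v_i(t)|\le C,\qquad|x_i(t)-tu_N|+|v_i(t)|\le C.
\end{equation}
Moreover $\E|u_N|^2=\sigma^2/N$. So the vector of $k$ positions has $L^2$ norm at least $\sqrt k\,(\sigma t/\sqrt N-C)$ under $f^{(k)}_t$, and at most $C\sqrt k$ under $f_t^{\otimes k}$. The triangle inequality, applied to an arbitrary coupling, gives \eqref{lower}.

The $L^2$ distance from $(x_i-tu_N,v_i)$ to $\bar z_i$ is at most $C$ by \eqref{confined}. It is also at most $(C+\sigma)t/\sqrt N$ by \eqref{chaosmaster}. Since $\sigma\le\diam\Omega$, this proves \eqref{recentered}.
\end{proof}

\section{Mean-Field Limit for the Stochastic Model}\label{sec:stoch}

We lift positions to $\R^d$ and regard $\phi$ as periodic. Let $\bar z_i=(\bar x_i,\bar v_i)$ solve
\begin{equation}\label{McK}
\mathrm{d}\bar x_i=\bar v_i\dd t,\qquad\mathrm{d}\bar v_i=F(f_t)(\bar z_i)\dd t+\sqrt{2h(\bar s_i)}\dd W_i,\qquad\bar s_i=\phi*\rho_t(\bar x_i),
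\end{equation}
with $\bar z_i(0)=z_i(0)$. By \eqref{hyp}, $h(\bar s_i)\ge\min_{[\underline\rho,L]}h>0$. The coefficients of \eqref{McK} are therefore locally Lipschitz. The noise is bounded and $v\cdot F(f_t)\le C|v|$, so there is a unique strong solution on $[0,T]$.

The $\bar z_i(t)$ are independent, and their law is $f_t$. This is the superposition principle \cite[Theorem 2.5]{Tre}: a weakly continuous probability solution of a Fokker--Planck equation, with coefficients integrable against $\mathrm{d}f_t\dd t$, consists of the time marginals of a solution of the associated martingale problem. (To apply it, embed $\T^d$ in $\R^{2d}$.) The coefficients of \eqref{SNVA} are locally Lipschitz too, because $s_i\ge\phi(0)/N>0$. By uniqueness, the pairs $(z_i,\bar z_i)$ are exchangeable.

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
Let $\xi_i=x_i-\bar x_i$ and $\eta_i=v_i-\bar v_i$, and write $\|\xi\|^2=\frac1N\sum_i|\xi_i|^2$. Put $Y_{ij}=|\bar v_j-\bar v_i|^{p-1}$. For a level $r\ge1$, define three error terms:
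\[
S_i=\frac1N\sum_jK(\bar z_i,\bar z_j)-F(f_t)(\bar z_i),\qquad
\tilde S_i=\frac1N\sum_j\phi(\bar x_j-\bar x_i)-\bar s_i,\qquad
U_i=\frac1N\sum_j(Y_{ij}-r)_+.
\]
With $c_1=2^{2-p}c_0$, hypothesis \eqref{hyp} gives $\E e^{c_1Y_{ij}}\le M^2$. Since $y_+^2\le2c_1^{-2}e^{c_1y}$, we get $\E Y_{ij}^2\le C$ and $\E U_i^2\le Ce^{-c_1r}$. Choose $r=1+c_1^{-1}\log N$. Together with Lemma~\ref{lem:samp}, this shows that
\begin{equation}\label{errors}
H:=\|S\|^2+\|\tilde S\|^2+\|U\|^2\quad\text{satisfies}\quad\E H\le C/N.
\end{equation}

Let $b_i$ be the drift of $\eta_i$. Because $Y_{ij}\le r+(Y_{ij}-r)_+$,
\[
\big|\phi(x_j-x_i)-\phi(\bar x_j-\bar x_i)\big|\,Y_{ij}\le Lr\big(|\xi_i|+|\xi_j|\big)+L(Y_{ij}-r)_+.
\]
Lemma~\ref{lem:mono}(ii), applied pathwise with the uniform measure on $\{1,\dots,N\}$, therefore gives
\[
\langle\eta,b\rangle\le\|\eta\|\big(2Lr\|\xi\|+L\|U\|+\|S\|\big).
\]
For the noise, the lower bound on $h(\bar s_i)$ gives
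\[
\big\|\sqrt{h(s)}-\sqrt{h(\bar s)}\big\|\le C\|s-\bar s\|\le C\big(2L\|\xi\|+\|\tilde S\|\big).
\]

Now consider the weighted energy $\mathcal E=r\|\xi\|^2+\|\eta\|^2$, for which $2r\|\xi\|\|\eta\|\le\sqrt r\,\mathcal E$. By It\^o's formula, $\mathcal E$ is the sum of a continuous local martingale and a term with derivative
\[
2r\langle\xi,\eta\rangle+2\langle\eta,b\rangle+2d\,\big\|\sqrt{h(s)}-\sqrt{h(\bar s)}\big\|^2\le C\sqrt r\,\mathcal E+CH.
\]
Multiply by $e^{-C\sqrt r\,t}$, localize, and use Fatou's lemma. Since $\mathcal E(0)=0$, \eqref{errors} and exchangeability yield
\[
\E|z_1(t)-\bar z_1(t)|^2\le\E\,\mathcal E(t)\le\frac{Ct}N\,e^{C\sqrt r\,t}\le C\varepsilon_N(t).
\]

The bound on $\cW_2$ follows by pairing $z_i$ with $\bar z_i$ for $i\le k$. For the other bound, replacing $z_i$ by $\bar z_i$ in the empirical average costs at most $\Lip(\varphi)^2\,\E\,\mathcal E$ in mean square. The average of the independent variables $\varphi(\bar z_i)$ has mean $\int\varphi\dd f_t$ and variance at most $C\Lip(\varphi)^2/N$, by \eqref{hyp} and the compactness of $\T^d$.

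Finally, for $t\le T$ we have $t/(1+T)\le1-e^{-t}$, so Young's inequality gives
\[
Ct\sqrt{1+\log N}\le(1-e^{-t})(1+\log N)+\tfrac14C^2T(1+T).
\]
Hence $\varepsilon_N(t)\le C_TN^{-e^{-t}}$.
\end{proof}

\section{Proof of the Key Auxiliary Lemmas}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:mono}}
The map $A$ is odd. It is also monotone, being the gradient of the convex function $|v|^p/p$. Write
\begin{multline*}
K(z,z_*)-K(\bar z,\bar z_*)=\phi(x_*-x)\big[A(v_*-v)-A(\bar v_*-\bar v)\big]\\
+\big[\phi(x_*-x)-\phi(\bar x_*-\bar x)\big]A(\bar v_*-\bar v).
\end{multline*}
In both parts of the lemma, the second term gives the stated bound. In (i) we have $\bar z_*=z_*$, and the product of the first term with $v-\bar v$ is non-positive by monotonicity. In (ii) the first term changes sign when starred and unstarred variables are exchanged. Its contribution therefore equals
\[
-\frac12\iint\phi(X_*-X)\big[(V_*-V)-(\bar V_*-\bar V)\big]\cdot\big[A(V_*-V)-A(\bar V_*-\bar V)\big]\le0.\qed
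\]

\subsection{Proof of Lemma~\ref{lem:gron}}
The function $\|\eta\|$ is locally Lipschitz, and $\|\eta\|'\le\kappa^2\|\xi\|+g$ almost everywhere. (At interior zeros of $\eta$ the derivative vanishes whenever it exists.) Since $\kappa$ is non-increasing,
\[
\kappa(t)\|\xi(t)\|\le\kappa(0)\|\xi(0)\|+\int_0^t\kappa\|\eta\|\dd s.
\]
Thus $E=\kappa\|\xi\|+\|\eta\|$ satisfies $E(t)\le E(0)+\int_0^tg+\int_0^t\kappa E$, and Gr\"onwall's inequality gives $E\le B$. As $B$ is non-decreasing, $\|\xi(t)\|\le\|\xi(0)\|+tB(t)$. \qed

\subsection{Proof of Lemma~\ref{lem:samp}}
Put $G_j=G(\zeta_i,\zeta_j)-\int G(\zeta_i,\cdot)\dd m$. Conditionally on $\zeta_i$, the $G_j$ with $j\ne i$ are independent and centered. They are therefore orthogonal in $L^2$, and each has norm at most $a$. The remaining term $G_i$ has norm at most $2a$. So the average has norm at most $(\sqrt{N-1}+2)a/N\le3a/\sqrt N$. \qed

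\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BT} M.~Black and C.~Tan. Asymptotic behaviors for the compressible Euler system with nonlinear velocity alignment. \emph{J. Differential Equations}, 380:198--227, 2024.

\bibitem{BCC} F.~Bolley, J.~A. Ca\~nizo and J.~A. Carrillo. Stochastic mean-field limit: non-Lipschitz forces and swarming. \emph{Math. Models Methods Appl. Sci.}, 21:2179--2210, 2011.

\bibitem{CCR} J.~A. Ca\~nizo, J.~A. Carrillo and J.~Rosado. A well-posedness theory in measures for some kinetic models of collective motion. \emph{Math. Models Methods Appl. Sci.}, 21:515--539, 2011.

\bibitem{CCT} J.~A. Carrillo, Y.-P. Choi and E.~Tadmor. Lagrangian formulation and Eulerian closure in alignment dynamics. arXiv:2604.10253, 2026.

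\bibitem{CS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control}, 52:852--862, 2007.

\bibitem{Dob} R.~L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.}, 13:115--123, 1979.

\bibitem{GV} N.~J. Gerber and U.~Vaes. Uniform-in-time propagation of chaos for the Cucker--Smale model. arXiv:2501.15517, 2025.

\bibitem{HHK} S.-Y. Ha, T.~Ha and J.-H. Kim. Emergent behavior of a Cucker--Smale type particle model with nonlinear velocity couplings. \emph{IEEE Trans. Automat. Control}, 55:1679--1683, 2010.

\bibitem{HL} S.-Y. Ha and J.-G. Liu. A simple proof of the Cucker--Smale flocking dynamics and mean-field limit. \emph{Commun. Math. Sci.}, 7:297--325, 2009.

\bibitem{HT} S.-Y. Ha and E.~Tadmor. From particle to kinetic and hydrodynamic descriptions of flocking. \emph{Kinet. Relat. Models}, 1:415--435, 2008.

\bibitem{Iac} M.~Iacobelli. A new perspective on Wasserstein distances for kinetic problems. \emph{Arch. Ration. Mech. Anal.}, 244:27--50, 2022.

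\bibitem{LP} D.~Lazarovici and P.~Pickl. A mean field limit for the Vlasov--Poisson system. \emph{Arch. Ration. Mech. Anal.}, 225:1201--1231, 2017.

\bibitem{MT} S.~Motsch and E.~Tadmor. Heterophilious dynamics enhances consensus. \emph{SIAM Rev.}, 56:577--621, 2014.

\bibitem{NP} R.~Natalini and T.~Paul. On the mean field limit for Cucker--Smale models. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 27:2873--2889, 2022.

\bibitem{NS} V.~Nguyen and R.~Shvydkoy. Propagation of chaos for the Cucker--Smale systems under heavy tail communication. \emph{Comm. Partial Differential Equations}, 47:1883--1906, 2022.

\bibitem{NST} V.~Nguyen, R.~Shvydkoy and C.~Tan. Mean-field limits of deterministic and stochastic flocking models with nonlinear velocity alignment. arXiv preprint, December 2025.

\bibitem{Sbook} R.~Shvydkoy. \emph{Dynamics and analysis of alignment models of collective behavior}. Springer, 2021.

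\bibitem{Senv} R.~Shvydkoy. Environmental averaging. \emph{EMS Surv. Math. Sci.}, 11:277--413, 2024.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX---1989}, pages 165--251. Springer, 1991.

\bibitem{Tre} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.}, 21, paper no.~22, 2016.

\bibitem{VZ} T.~Vicsek and A.~Zafeiris. Collective motion. \emph{Phys. Rep.}, 517:71--140, 2012.

\end{thebibliography}
\end{document}
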